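\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\W{\mathbf W}\def\scr{\mathscr}
\def\Div{\operatorname{div}}\def\var{\mathrm{var}}\def\HS{\mathrm{HS}}
\def\vv{\varepsilon}\def\nn{\nabla}\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\title{\bf Long Time Approximation and Exponential Ergodicity for Mean-Field Particle Systems with Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N$ diffusing particles on the torus with a smooth mean-field drift, the empirical measure is coupled with a low-dimensional SDE so that the two stay within $N^{-K}$ of each other up to time $N^K$, for any given $K$. No smallness, dissipativity, gradient structure or stability is assumed. The SDE is a Fourier truncation of the McKean--Vlasov equation with Dean--Kawasaki noise. Its dimension is an arbitrarily small power of $N$, and is $O((\log N)^d)$ for analytic drifts. As a consequence, the mixing times of the particle system and of this SDE agree, up to constants and an additive $\log N$, whenever one of them is polynomial in $N$. We also obtain conditional propagation of chaos up to time $o(N)$.
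\end{abstract}

\section{Introduction}

Let $\scr P$ be the space of probability measures on $\T^d=(\R/2\pi\Z)^d$, and let $b:\T^d\times\scr P\to\R^d$. Consider the McKean--Vlasov SDE
\begin{equation}\label{MV}
\d X_t=b(X_t,\scr L_{X_t})\d t+\sqrt2\,\d W_t
\end{equation}
and the particle system which it is meant to describe:
\begin{equation}\label{PS}
\d X^i_t=b(X^i_t,\mu^N_t)\d t+\sqrt2\,\d W^i_t,\quad 1\le i\le N,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{equation}
For fixed $N$, Harris' theorem shows that \eqref{PS} is exponentially ergodic, but it says little about the dependence on $N$. For fixed $t$, the measure $\mu_t^N$ approaches the solution of
\begin{equation}\label{FP}
\partial_t\mu_t=\Delta\mu_t-\Div(\mu_t\,b(\cdot,\mu_t)),
\end{equation}
with an error bounded by $C\e^{Ct}N^{-1/2}$ on smooth test functions \cite{Sz}. The general theory therefore stops at times of order $\log N$.

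Equation \eqref{FP} can indeed fail at later times. A typical example is the Kuramoto model
\begin{equation}\label{KU}
d=1,\qquad b(x,\mu)=-\theta\int\sin(x-y)\mu(\d y),\qquad\theta>2.
\end{equation}
The uniform measure is an unstable stationary solution of \eqref{FP}. The particles leave it, gather near a circle of synchronized states, and diffuse along this circle on the time scale $N$ \cite{BGP}. In other models the empirical measure moves on the time scale $\sqrt N$ at a critical point \cite{Da}, or diffuses along a limit cycle on the time scale $N$ \cite{LP}.

Wang \cite{W23} extended Harris' theorem to non-dissipative McKean--Vlasov SDEs on $\R^d$ whose drift depends weakly on the distribution. See also \cite{Bu,EGZ}, and \cite{Eb,DEGZ} for the particle system. Some restriction is necessary for the ergodicity of \eqref{MV}, which may have several invariant measures or periodic solutions \cite{Sc,MP}. Later results on \eqref{PS} replace weak interaction by other information on \eqref{FP}. A linearly stable equilibrium is used in \cite{DT} for uniform in time weak estimates, and in \cite{CC} for exponentially long confinement. A gradient structure is used in \cite{Mo} for uniform log-Sobolev inequalities, and in \cite{Ba} for metastable time scales.

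Our aim is to describe the long time behaviour of \eqref{PS} with no information at all on the dynamics of \eqref{FP}. The limit equation must then keep some noise. We use the \emph{fluctuating McKean--Vlasov equation}
\begin{equation}\label{DK}
\d\rho_t=\big\{\Delta\rho_t-\Pi_n\Div(\rho_t\,b(\cdot,\rho_t))\big\}\d t+\sqrt{2/N}\;\Pi_n\Div\big(\sqrt{\rho_t}\,\d\xi_t\big),
\end{equation}
where $\dot\xi$ is an $\R^d$-valued space-time white noise and $\Pi_n$ is the projection onto frequencies $|k|\le n$. This is an SDE of dimension $O(n^d)$. For every smooth $b$ we prove the following.
\begin{itemize}
\item For any $K$, the processes $\mu^N$ and $\rho$ can be coupled to accuracy $N^{-K}$ up to time $N^K$. One may take $n=N^\delta$ with any small $\delta>0$, or $n=C\log N$ if $b$ is analytic (Theorem \ref{T1}).
\item On polynomial time scales, \eqref{DK} determines the total variation mixing of \eqref{PS}. In particular it decides whether \eqref{PS} is exponentially ergodic at a polynomial rate, and gives that rate up to constants whenever the mixing time exceeds $\log N$ (Theorem \ref{T2}).
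\item Up to time $o(N)$, finitely many particles behave as conditionally independent solutions of \eqref{MV} with $\rho_t$ in place of $\scr L_{X_t}$ (Theorem \ref{T3}).
\end{itemize}
The results are restricted to the torus and to additive noise. They do not reach the exponentially long times of metastable transitions.

Without $\Pi_n$, \eqref{DK} is the equation of Dean and Kawasaki \cite{De,Ka}. For smooth gradient drifts its only solutions are the empirical measures themselves \cite{KLR}. The results closest to Theorem \ref{T1} are those of Cornalba and Fischer \cite{CF} and of Cornalba, Fischer, Ingmanns and Raithel \cite{CFIR}. They show that discretizations of this equation reproduce the fluctuations of the particles to arbitrary order, in a weak sense and on a fixed time interval. Weak error bounds for other regularizations are given in \cite{DKP,DJP}. For density dependent Markov chains, a strong Gaussian approximation on long time intervals is obtained in \cite{Pr} near a stable equilibrium. We know of no earlier result which passes the time $\log N$ for a general drift.

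The proof has to overcome two obstacles. The first is that an unstable flow amplifies any error exponentially. We suppress the instability by a feedback on a fixed number of modes, and then remove the feedback by Girsanov's theorem, at an entropy cost which is only linear in time. This device comes from coupling by change of measure \cite{ATW} and asymptotic coupling \cite{Ha,Ma}. It has been used for error estimates in \cite{KS,AC}.

The second obstacle is that the modes near the cutoff $n$ are not approximated to high order, and they enter the noise of all other modes through $\sqrt\rho$. We therefore couple the noises through the Cholesky factor of their covariance. The noise at frequency $m$ then depends only on the modes up to $2m$, and the error can be measured in a Sobolev norm of arbitrarily negative order. To pass to total variation, we combine the coupling by reflection \cite{LR,Eb,W23} with a Girsanov change of the measure argument of the drift, as in \cite{W18}.

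Section 2 contains the approximation theorem, Section 3 the exponential ergodicity, and Section 4 the propagation of chaos.

\section{Approximation on polynomial time scales}

Lebesgue measure on $\T^d$ is normalized, and densities are identified with measures. For a distribution $\eta$ and $r\in\R$, let
$$\hat\eta(k):=\eta(\e^{-\mathrm ik\cdot x}),\qquad \|\eta\|_r^2:=\sum_{k\in\Z^d}(1+|k|)^{2r}|\hat\eta(k)|^2,$$
and let $H^r$ be the corresponding Sobolev space. Write $E_n$ for the real trigonometric polynomials with frequencies $|k|\le n$, and put $b_\mu:=b(\cdot,\mu)$ and $\|P-Q\|_\var:=\sup_A|P(A)-Q(A)|$. Constants $C,c>0$ may change from line to line. They never depend on $N$, $n$, time or the initial configuration.

\subsection{Main result}

We use one of the following conditions. The second implies the first.
\begin{enumerate}
\item[$(H_1)$] {\bf (Smoothness)} For every $r\ge0$ there is $C$ such that, for all $\mu,\nu\in\scr P$,
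$$\sum_k(1+|k|)^r|\hat b_\mu(k)|\le C,\qquad\sum_k(1+|k|)^r|\hat b_\mu(k)-\hat b_\nu(k)|\le C\|\mu-\nu\|_{-r}.$$
\item[$(H_2)$] {\bf (Analyticity)} There are $\tau\in(0,1]$ and $C$ such that, for all $\mu,\nu\in\scr P$,
$$\sum_k\e^{\tau|k|}|\hat b_\mu(k)|\le C,\qquad\sum_k\e^{\tau|k|}|\hat b_\mu(k)-\hat b_\nu(k)|\le C\|\mu-\nu\|_*,$$
where $\|\eta\|_*^2:=\sum_k\e^{-2\tau|k|}|\hat\eta(k)|^2$.
\end{enumerate}
Under $(H_1)$ the coefficients of \eqref{PS} are Lipschitz continuous.

We now give the precise meaning of \eqref{DK}. Take one $k$ from each pair $\pm k$ with $0<|k|\le n$. List the functions $\sqrt2\cos(k\cdot x)$ and $\sqrt2\sin(k\cdot x)$ as $e_1,\dots,e_D$, so that their frequencies satisfy $|k_1|\le\dots\le|k_D|$. For a signed measure $\eta$ define
$$A(\eta):=\Big(\frac{\eta(\nn e_i\cdot\nn e_j)}{|k_i||k_j|}\Big)_{1\le i,j\le D}.$$
If $A(\eta)$ is positive definite, which is the case for a positive density, let $L(\eta)$ be the lower triangular matrix with positive diagonal such that $LL^*=A$. Set
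$$\sigma(\eta)v:=\sqrt{2/N}\sum_{j=1}^D|k_j|\,(L(\eta)v)_j\,e_j,\qquad v\in\R^D.$$
By \eqref{DK} we mean the SDE
\begin{equation}\label{DK2}
\d\rho_t=F(\rho_t)\d t+\sigma(\rho_t)\d B_t,\qquad F(\rho):=\Delta\rho-\Pi_n\Div(\rho\,b_\rho),
\end{equation}
on $\{\rho\in E_n:\hat\rho(0)=1\}$, stopped as soon as $\min\rho_t\le1/N$. Here $B$ is a $D$-dimensional Brownian motion. For $f,g\in E_n$, the bracket of $\rho_t(f)$ and $\rho_t(g)$ has derivative $\frac2N\rho_t(\nn f\cdot\nn g)$, as in \eqref{DK}. The coefficients are Lipschitz continuous on the compact set $\{\min\rho\ge1/N\}$, so there is a unique strong solution.

We consider two kinds of initial data.
\begin{enumerate}
\item[(a)] $X_0\in(\T^d)^N$ is arbitrary, and $t_0:=1$.
\item[(b)] $X_0^1,\dots,X_0^N$ are i.i.d.\ with a fixed smooth positive density $p_0$, and $t_0:=0$.
\end{enumerate}
In both cases \eqref{DK2} starts at time $t_0$ from $\rho_{t_0}:=\Pi_n\mu^N_{t_0}$, with $B$ independent of $X_{t_0}$.

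\begin{thm}\label{T1}
Let $K\ge2$ and $n\le N^{1/(8d+8)}$.
\begin{enumerate}
\item[$(1)$] Assume $(H_1)$. Fix $\delta>0$ and $s\ge(2K+1)/\delta$, and let $n\ge N^\delta$. There are $N_0$ and $c>0$ such that for $N\ge N_0$ the processes $X$ and $\rho$ can be coupled with
\begin{equation}\label{MAIN}
\P\Big(\|\mu_t^N-\rho_t\|_{-s}\le N^{-K}\text{ and }\rho_t\ge c\ \text{ for all }t\in[t_0,N^K]\Big)\ge1-N^{-K}.
\end{equation}
\item[$(2)$] Assume $(H_2)$, and let $n\ge\tau^{-1}\e^{24K+12}\log N$. Then the same holds with $\|\cdot\|_*$ in place of $\|\cdot\|_{-s}$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} The fluctuations of $\mu^N_t$ have size $N^{-1/2}$, so \eqref{MAIN} resolves them to every order. The delay $t_0=1$ in (a) serves only to let the particles spread over the torus. The coupling is one of laws on path space, and we do not claim that it is Markovian.

\subsection{An example}

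\paragraph{Example 2.1.} Let $b(x,\mu)=\int Z(x,y)\mu(\d y)$ for a kernel $Z:\T^d\times\T^d\to\R^d$ of any size and with no symmetry. Then $(H_1)$ holds if $Z$ is smooth, and $(H_2)$ holds if $Z$ is real analytic. Condition $(H_1)$ also holds for $b(x,\mu)=\Phi(x,\mu(f_1),\dots,\mu(f_j))$ with smooth $\Phi$ and $f_i$.

\begin{proof}
We have $\hat b_\mu(k)=\sum_l\hat Z(k,l)\hat\mu(-l)$. The coefficients $\hat Z(k,l)$ decay faster than any power in the smooth case, and exponentially in the analytic case. So the claims follow from $|\hat\mu|\le1$ and the Cauchy--Schwarz inequality. For the last drift, use $|(\mu-\nu)(f_i)|\le\|f_i\|_r\|\mu-\nu\|_{-r}$.
\end{proof}

Thus, for an analytic kernel, $O((\log N)^d)$ equations describe the $N$ particles on any polynomial time scale, whether \eqref{FP} converges, oscillates or is chaotic.

\subsection{Proof of Theorem \ref{T1}}

We shall use the following standard fact \cite[Proposition 1]{Le}. Let $B$ be a Brownian motion for some filtration and let $u$ be bounded and progressively measurable. Then the law $Q$ of $B+\int u\,\d t$ on a bounded time interval has relative entropy at most $h:=\frac12\E\int|u_t|^2\d t$ with respect to Wiener measure $Q_0$. The inequalities of Pinsker and Bretagnolle--Huber then give
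\begin{equation}\label{GIR}
\|Q-Q_0\|_\var\le\min\big\{\sqrt{h/2},\ 1-\tfrac12\e^{-h}\big\}.
\end{equation}
Throughout the proof $T:=N^K$, $N$ is large, and $\mu_t:=\mu_t^N$.

\paragraph{A. Regularity of the empirical measure.} For a weakly continuous path $(\nu_t)$ in $\scr P$, let $S_{u,t}$ be the solution operator of the linear equation $\partial_t\eta=\Delta\eta-\Div(b_{\nu_t}\eta)$.

\begin{lem}\label{L1}
Assume $(H_1)$. The following hold with constants independent of the path $(\nu_t)$.
\begin{enumerate}
\item[$(1)$] There are $c_0\in(0,1)$ and constants $C_r$ such that, for $\mu\in\scr P$ and $t-u\in[1,2]$,
$$S_{u,t}\mu\in\scr D:=\{p\in\scr P:\ c_0\le p\le1/c_0,\ \|p\|_r\le C_r\text{ for all }r\in\mathbb N\}.$$
\item[$(2)$] For $r>d/2$ and $\eta\in H^{-r}$ with $\hat\eta(0)=0$, we have $\|S_{u,t}\eta\|_{-r}\le C\e^{-c(t-u)}\|\eta\|_{-r}$.
\end{enumerate}
\end{lem}

\begin{proof}
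By $(H_1)$, multiplication by $b_\nu$ is bounded on each $H^r$, uniformly in $\nu$. Hence solutions satisfy
\begin{equation}\label{EN}
\frac{\d}{\d t}\|\eta\|_r^2\le-\|\nn\eta\|_r^2+C\|\eta\|_r^2,\qquad r\in\R.
\end{equation}
So $S_{u,t}$ is bounded on $H^r$ for $t-u\le2$. By iteration it is bounded from $H^r$ to every $H^{r'}$ for $t-u\in[1,2]$. Together with the Gaussian lower bound on the fundamental solution for a bounded drift \cite{Ar}, this gives (1).

For (2), the first unit of time maps $H^{-r}$ into $L^1$. The operators $S_{u,t}$ do not increase the $L^1$ norm. By the lower bound in (1), each further unit of time multiplies the $L^1$ norm of a function of mean zero by at most $1-c_0$. Finally, $L^1\subset H^{-r}$.
\end{proof}

In case (b) we enlarge $\scr D$ so that it also contains $S_{0,t}p_0$ for $t\in[0,1]$. This is possible by \eqref{EN} and the maximum principle. Let
$$\scr G:=\big\{\mu\in\scr P:\ \|\mu-p\|_{-d-1}<N^{-1/3}\text{ for some }p\in\scr D\big\}.$$

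\begin{lem}\label{L2}
For every $q\ge 1$ we have $\P(\mu_t\notin\scr G\text{ for some }t\in[t_0,T])\le C_qTN^{-q}$.
\end{lem}

\begin{proof}
Fix an integer $j\ge0$. Take $\nu_t=\mu_t$, and let $p_t:=S_{j,t}\mu_j$, which is adapted. By It\^o's formula, $\eta_t:=\mu_t-p_t$ satisfies
$$\d\eta_t=\{\Delta\eta_t-\Div(b_{\mu_t}\eta_t)\}\d t+\d M_t,\qquad \d M_t(f)=\frac{\sqrt2}N\sum_{i}\nn f(X_t^i)\cdot\d W_t^i.$$
Put $U_t:=\|\eta_t\|_{-d-1}^2+N^{-1}$. Since $\sum_k|k|^2(1+|k|)^{-2d-2}<\infty$, we may apply It\^o's formula to each Fourier coefficient and sum. As in \eqref{EN}, this gives $\d U_t\le CU_t\d t+\d m_t$ for a martingale $m$ with
$$\d\<m\>_t\le CN^{-1}\|\eta_t\|^2_{-d-1}\d t\le CU_t^2\d t.$$
Thus $\e^{-C_q(t-j)}U_t^{3q}$ is a supermartingale, and its initial value is $N^{-3q}$. By the maximal inequality,
$$\P\Big(\sup_{[j,j+2]}U_t\ge N^{-2/3}\Big)\le C_qN^{-q}.$$
Since $p_t\in\scr D$ for $t\in[j+1,j+2]$, summing over $j$ covers $[1,T]$.

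In case (b), the interval $[0,1]$ is treated in the same way with $p_t=S_{0,t}p_0$. Here $\E U_0^{3q}\le C_qN^{-3q}$, because $\eta_0$ is an average of bounded, centered, independent variables in a Hilbert space.
\end{proof}

\paragraph{B. Weighted norms and the noise coefficient.} Let $w(r):=(1+ar)^{-s}$. In case (1), $a:=1$ and $s$ is the given exponent. In case (2), $s:=\frac1{12}\log N$ and $a:=\tau/s$. Define
$$|\eta|_w^2:=\sum_kw(|k|)^2|\hat\eta(k)|^2,\qquad[f]_w:=\sum_k\frac{|\hat f(k)|}{w(|k|)}.$$
In case (1), $|\cdot|_w=\|\cdot\|_{-s}$. In case (2), $w(r)\ge\e^{-\tau r}$, so $\|\cdot\|_*\le|\cdot|_w$. It therefore suffices to prove \eqref{MAIN} for $|\cdot|_w$. In both cases
\begin{equation}\label{W1}
[b_\mu]_w\le C,\qquad[b_\mu-b_\nu]_w\le C|\mu-\nu|_w,\qquad|f\eta|_w\le[f]_w|\eta|_w.
\end{equation}
The last bound follows from $w(|k|)w(|l|)\le w(|k-l|)$ and Young's inequality. The assumptions on $n$ give, for large $N$,
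\begin{equation}\label{W2}
w(r)\le2^sw(2r),\qquad4^sn^{3d+2}\le N^{1/2},\qquad w(n)\le N^{-2K-1}.
\end{equation}
Moreover, $(1+r)^{d+1}w(r)$ is non-increasing on $[n,\infty)$. Indeed, $s\ge d+1$ in case (1), while $s\ge2d+2$ and $\tau n\ge2d+2$ in case (2). We also note that
\begin{equation}\label{BER}
\|\Pi_m\eta\|_\infty\le Cm^{d/2}w(m)^{-1}|\eta|_w,\qquad m\ge1.
\end{equation}

Let $\mu\in\scr G$, and choose $p\in\scr D$ as in the definition of $\scr G$. Since $n\to\infty$ and $n^{2d+2}\le N^{1/4}$, for large $N$ we have
\begin{equation}\label{G1}
\|\Pi_m\mu-p\|_\infty\le Cn^{-1}+Cn^{3d/2+1}N^{-1/3}\le c_0/4,\qquad m\in\{n,2n\},
\end{equation}
\begin{equation}\label{G2}
|\mu-\Pi_n\mu|_w\le w(n)\big\{Cn^{-d-2}+(1+n)^{d+1}N^{-1/3}\big\}\le\vv:=w(n)n^{-d-1}.
\end{equation}
Let $\scr O:=\{\mu\in\scr P:c_0/2\le\Pi_{2n}\mu\le2/c_0\}$. By \eqref{G1}, $\scr G\subset\scr O$.

The next estimate is what makes the accuracy arbitrary. On its right hand side only the weak norm $|\cdot|_w$ appears.

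\begin{lem}\label{L3}
For $\mu,\nu\in\scr O$, the spectrum of $A(\mu)$ lies in $[c_0/2,2/c_0]$, and
$$\|\sigma(\mu)-\sigma(\nu)\|_{\HS,w}^2\le CN^{-1/2}|\mu-\nu|_w^2,$$
where $\|\cdot\|_{\HS,w}$ is the Hilbert--Schmidt norm from $\R^D$ to $(E_n,|\cdot|_w)$.
\end{lem}

\begin{proof}
For $1\le m\le n$, let $A^m(\eta)$ be the leading block of $A(\eta)$ formed by the indices with $|k_j|\le m$. It depends only on $\Pi_{2m}\eta$. The vector fields $\nn e_j/|k_j|$ are orthonormal in $L^2$. Hence the spectrum of $A^m(\eta)$ lies between the minimum and the maximum of $\Pi_{2m}\eta$. Taking $m=n$ gives the first claim, which then also holds for all leading blocks. By \eqref{BER} we also get
\begin{equation}\label{AM}
\|A^m(\mu)-A^m(\nu)\|_\HS\le Cm^{d/2}\|\Pi_{2m}(\mu-\nu)\|_\infty\le Cm^dw(2m)^{-1}|\mu-\nu|_w.
\end{equation}

The Cholesky map $A\mapsto L$ is Lipschitz in the Hilbert--Schmidt norm on the convex set $\{c_0/2\le A\le2/c_0\}$, with a constant independent of the dimension. To see this, differentiate $LL^*=A$:
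$$L^{-1}\dot L+(L^{-1}\dot L)^*=L^{-1}\dot A\,(L^{-1})^*.$$
Since $L^{-1}\dot L$ is triangular, its Hilbert--Schmidt norm is at most that of the right hand side. So $\|\dot L\|_\HS\le\|L\|\,\|L^{-1}\|^2\|\dot A\|_\HS$.

The leading block of $L$ is the Cholesky factor of the leading block of $A$. Therefore the $j$th row $L_j$ is a row of the Cholesky factor of $A^{|k_j|}$, completed by zeros. By \eqref{AM} and \eqref{W2},
\begin{align*}
\|\sigma(\mu)-\sigma(\nu)\|_{\HS,w}^2&=\frac2N\sum_{j=1}^Dw(|k_j|)^2|k_j|^2|L_j(\mu)-L_j(\nu)|^2\\
&\le\frac CN\sum_{j=1}^D\frac{w(|k_j|)^2}{w(2|k_j|)^2}|k_j|^{2d+2}|\mu-\nu|_w^2\le\frac{C4^sn^{3d+2}}N|\mu-\nu|_w^2.
\end{align*}
The last factor in front of $|\mu-\nu|_w^2$ is at most $CN^{-1/2}$.
\end{proof}

\paragraph{C. The controlled coupling.} Let $\zeta_1:=T\wedge\inf\{t\ge t_0:\mu_t\notin\scr G\}$. In the basis $(e_j)$, the martingale $\Pi_nM$ has covariance rate $\frac2N\mu_t(\nn e_i\cdot\nn e_j)$. This equals $(\sigma\sigma^*)(\mu_t)$ before $\zeta_1$. Define $\d B_t:=\sigma(\mu_t)^{-1}\d\Pi_nM_t$ for $t_0\le t<\zeta_1$, and continue $B$ after $\zeta_1$ with an independent Brownian motion. By L\'evy's theorem $B$ is a Brownian motion, and
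$$\d\Pi_n\mu_t=\{\Delta\Pi_n\mu_t-\Pi_n\Div(\mu_tb_{\mu_t})\}\d t+\sigma(\mu_t)\d B_t,\qquad t<\zeta_1.$$

Let $\ell\ge1$ be a constant to be chosen. Let $\tilde\rho$ solve
\begin{equation}\label{CT}
\d\tilde\rho_t=\Big\{F(\tilde\rho_t)+\frac{\ell^2}2\Pi_\ell(\mu_t-\tilde\rho_t)1_{\{t<\zeta\}}\Big\}\d t+\sigma(\tilde\rho_t)\d B_t,\qquad\tilde\rho_{t_0}=\Pi_n\mu_{t_0},
\end{equation}
with the same stopping rule as in \eqref{DK2}. Here
$$\eta_t:=\Pi_n\mu_t-\tilde\rho_t,\qquad U_t:=|\eta_t|_w^2+\vv^2,\qquad\zeta:=\zeta_1\wedge\inf\{t\ge t_0:U_t\ge2\ell^2\vv^2\}.$$

For $t<\zeta$, \eqref{BER} gives $\|\eta_t\|_\infty\le C\ell n^{-d/2-1}$, which is at most $c_0/4$ for large $N$. Combining this with \eqref{G1} and \eqref{G2}, we get
\begin{equation}\label{PO}
c_0/2\le\tilde\rho_t\le2/c_0,\qquad|\mu_t-\tilde\rho_t|_w^2\le U_t,\qquad t<\zeta.
\end{equation}
In particular, $\tilde\rho_t\in\scr O$ and $\tilde\rho$ is not stopped before $\zeta$. For $t<\zeta$,
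$$\d\eta_t=\Big\{\Delta\eta_t-\Pi_n\Div G_t-\frac{\ell^2}2\Pi_\ell\eta_t\Big\}\d t+\{\sigma(\mu_t)-\sigma(\tilde\rho_t)\}\d B_t,$$
where $G_t:=b_{\mu_t}(\mu_t-\tilde\rho_t)+(b_{\mu_t}-b_{\tilde\rho_t})\tilde\rho_t$. By \eqref{W1} and \eqref{PO}, $|G_t|_w^2\le CU_t$. Furthermore,
$$2\<\eta,\Delta\eta-\Div G\>_w\le-|\nn\eta|_w^2+|G|_w^2,\qquad|\nn\eta|_w^2+\ell^2|\Pi_\ell\eta|_w^2\ge\ell^2|\eta|_w^2.$$
So It\^o's formula and Lemma \ref{L3} yield
$$\d U_t\le\{-\ell^2|\eta_t|_w^2+C_1U_t\}\d t+\d m_t,\qquad\d\<m\>_t\le CN^{-1/2}U_t^2\d t,\qquad t<\zeta,$$
where $m$ is a martingale and $C_1$ does not depend on $\ell$. We choose $\ell^2:=C_1+2$. The drift is then at most $\ell^2\vv^2-2U_t$.

With $q:=N^{1/4}$, for large $N$ and $t<\zeta$ we obtain
$$\d U_t^q\le qU_t^{q-1}(\ell^2\vv^2-U_t)\d t+qU_t^{q-1}\d m_t\le q(\ell\vv)^{2q}\d t+qU_t^{q-1}\d m_t.$$
Since $U_{t_0}=\vv^2$, it follows that $\E U_\zeta^q\le(1+qT)(\ell\vv)^{2q}$. Hence $\P(\zeta<\zeta_1)\le(1+qT)2^{-q}$. Together with Lemma \ref{L2}, this gives
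\begin{equation}\label{ZE}
\P(\zeta<T)\le\tfrac12N^{-K}.
\end{equation}
On $\{\zeta=T\}$, \eqref{PO} and \eqref{W2} show that $\tilde\rho_t\ge c_0/2$ and $|\mu_t-\tilde\rho_t|_w\le\sqrt2\,\ell\vv\le N^{-K}$ for all $t\in[t_0,T]$.

\paragraph{D. Removing the control.} Equation \eqref{CT} is \eqref{DK2} driven by $\tilde B:=B+\int u_t\d t$, where
$$u_t:=\frac{\ell^2}2\sigma(\tilde\rho_t)^{-1}\Pi_\ell\eta_t\,1_{\{t<\zeta\}}.$$
The number $w(\ell)^{-1}$ is bounded in $N$, and $|k_j|\ge1$. So the spectral bound in Lemma \ref{L3} gives $|u_t|^2\le CN\vv^2$.

Since $u$ is bounded, $\tilde B$ is a Brownian motion on $[t_0,T]$ under an equivalent measure. Therefore $\tilde\rho$ is the image of $(\rho_{t_0},\tilde B)$ under the strong solution map of \eqref{DK2}. Apply \eqref{GIR} conditionally on $X_{t_0}$. The conditional laws of $\tilde\rho$ and $\rho$ on $[t_0,T]$ are then at total variation distance at most
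$$C\vv\sqrt{NT}\le CN^{-(3K+1)/2}\le\tfrac12N^{-K}.$$
Couple these conditional laws maximally, and glue the result to the joint law of $(X,\tilde\rho)$. This gives a coupling of $X$ and $\rho$ with $\P(\rho\ne\tilde\rho)\le\frac12N^{-K}$. Combined with \eqref{ZE}, it proves \eqref{MAIN}.\qed

\section{Exponential ergodicity}

In this section we assume $(H_1)$, and take $K,\delta,s,n$ as in Theorem \ref{T1}(1). Let $P_t^N$ be the transition kernel of \eqref{PS} and $\pi_N$ its unique invariant probability measure. For $x\in(\T^d)^N$, put $\mu^x:=\frac1N\sum_i\delta_{x_i}$. For $X_0=x$, let $R_t^x$ be the law of $\mu_t^N$, and let $Q_t^x$ be the law of $\rho_t$ started as in case (a).

\subsection{Main results and example}

For probability measures $Q,Q'$ on $H^{-s}$, define the Wasserstein distance
$$\W_N(Q,Q'):=\inf\E\big[1\wedge N\|\eta-\eta'\|_{-s}\big],$$
where the infimum is over all couplings $(\eta,\eta')$ of $Q$ and $Q'$. The mixing times of the particle system and of \eqref{DK2} are
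\begin{align*}
t_N&:=\min\Big\{t\in\{1,2,\dots\}:\ \sup_{x,y}\|P_t^N(x,\cdot)-P_t^N(y,\cdot)\|_\var\le\tfrac18\Big\},\\
\tau_N&:=\inf\Big\{t\in\{1,2,\dots\}:\ \sup_{x,y}\W_N(Q_t^x,Q_t^y)\le\tfrac14\Big\}.
\end{align*}

\begin{thm}\label{T2}
There are $C,c>0$ such that the following hold for large $N$.
\begin{enumerate}
\item[$(1)$] For all $x,y\in(\T^d)^N$ and $1\le t\le N^K$,
$$\|R^x_{t+C\log N}-R^y_{t+C\log N}\|_\var-CN^{-\frac1{2s}}\le\W_N(Q_t^x,Q_t^y)\le\|R_t^x-R_t^y\|_\var+\frac4N.$$
\item[$(2)$] If $\min\{t_N,\tau_N\}\le N^K$, then $\tau_N\le t_N\le C(\tau_N+\log N)$ and
\begin{equation}\label{EXP}
\sup_x\|P_t^N(x,\cdot)-\pi_N\|_\var\le C\exp\Big[-\frac{ct}{\tau_N+\log N}\Big],\qquad t\ge0.
\end{equation}
\item[$(3)$] If $\tau_N\le N^{K-1}$, then the approximation is uniform in time:
$$\sup_x\sup_{t\ge1}\W_N(R_t^x,Q^x_{t\wedge N^K})\le\frac3N.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 3.1.} An upper bound on $\tau_N$ can be checked on \eqref{DK2} alone. By Lemma \ref{L2} and \eqref{G1}, $c_0/2\le\Pi_n\mu_1^N\le2/c_0$ with probability $1-o(1)$, uniformly in $x$. Suppose that any two solutions of \eqref{DK2} started from densities with these bounds are at $\W_N$-distance at most $\frac15$ after an integer time $t$. Then $\tau_N\le t+1$ for large $N$.

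\medskip
The proof rests on the following minorization, which holds at every interaction strength. It shows that configurations whose empirical measures are within $N^{-1/2}$ form a small set in the sense of Harris, at time $C\log N$ and with a constant independent of $N$.

\begin{prp}\label{P}
For $x,y\in(\T^d)^N$, let
$$H(x,y):=N\|\mu^x-\mu^y\|_{-s}^2+\frac1N\sum_{i=1}^N|x_i-y_i|,$$
where $|\cdot|$ is the distance on $\T^d$. Then for all $N\ge1$ and $t\ge0$,
$$\|P_t^N(x,\cdot)-P_t^N(y,\cdot)\|_\var\le\min\Big\{C\sqrt{H(x,y)},\ 1-\tfrac12\e^{-CH(x,y)}\Big\}+CN\e^{-ct}.$$
\end{prp}

\paragraph{Example 3.1.} For the Kuramoto model \eqref{KU}, equation \eqref{MV} has a continuum of invariant probability measures. Nevertheless, Theorem \ref{T2}(3) applies with $K=4$, and $cN\le\tau_N\le CN^2$.

\begin{proof}
The particle system is reversible, and its spectral gap lies between $c/N$ and $C/N$ by \cite{BM}. Testing against the corresponding eigenfunction gives $t_N\ge cN$. By Girsanov's theorem, the density of $P_1^N(x,\cdot)$ has norm at most $\e^{CN}$ in $L^2$ of Lebesgue measure. Since $\pi_N$ has density at least $\e^{-CN}$, the same bound holds for the density relative to $\pi_N$, in $L^2(\pi_N)$. Hence $t_N\le CN^2$. Now apply Theorem \ref{T2}(2).
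\end{proof}

\subsection{Proof of Proposition \ref{P}}

\paragraph{A. Construction of coupling.} Let $X$ solve \eqref{PS} from $x$, and put $\beta_t:=b(\cdot,\mu^{X_t})$. We let a second system move in the field of the first:
$$\d Y_t^i=\beta_t(Y_t^i)\d t+\sqrt2\,\d\tilde W_t^i,\qquad Y_0=y.$$
The noise $\tilde W^i$ is defined as follows. At each integer time before the pair $(X^i,Y^i)$ has coupled, choose lifts of the two points to $\R^d$ at minimal distance. During the next unit of time put $\d\tilde W^i=(I-2v\otimes v)\d W^i$, where $v$ is the unit vector between the lifts. The coupling time $T_i$ is the first time at which the lifts meet. After $T_i$ put $\d\tilde W^i=\d W^i$.

By L\'evy's theorem the $\tilde W^i$ are independent Brownian motions. Since $X^i$ and $Y^i$ have the same Lipschitz drift, they remain equal after $T_i$.

Before $T_i$, within each unit interval, the distance $r_t$ between the lifts satisfies
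$$\d r_t\le2\|b\|_\infty\d t+2\sqrt2\,\d B'_t$$
for a one-dimensional Brownian motion $B'$, and it starts below $\pi\sqrt d$. By comparison with Brownian motion with constant drift, $\P(T_i>t)\le C|x_i-y_i|t^{-1/2}$ for $t\le1$. For the same reason, each attempt succeeds with conditional probability at least $c$. Therefore
\begin{equation}\label{TI}
\E T_i\le C|x_i-y_i|,\qquad\P(T_i>t)\le C\e^{-ct}.
\end{equation}

\paragraph{B. Distance between the empirical measures.} The difference $\eta_t:=\mu^{X_t}-\mu^{Y_t}$ solves the linear equation
$$\d\eta_t=\{\Delta\eta_t-\Div(\beta_t\eta_t)\}\d t+\d M_t,$$
where now
$$\d M_t(f)=\frac{\sqrt2}N\sum_i\big\{\nn f(X_t^i)\cdot\d W_t^i-\nn f(Y_t^i)\cdot\d\tilde W_t^i\big\}.$$
Only the uncoupled pairs contribute to $M$. So $\hat M(k)$ has quadratic variation rate at most $8|k|^2N^{-2}\#\{i:T_i>t\}$. Let $V_t:=\int_0^t\e^{(t-u)\Delta}\d M_u$. By It\^o's isometry and \eqref{TI},
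\begin{equation}\label{VV}
\E\int_0^\infty\|V_t\|_{-s}^2\d t\le\frac4{N^2}\sum_k(1+|k|)^{-2s}\sum_i\E T_i\le\frac C{N^2}\sum_i|x_i-y_i|.
\end{equation}

The equation for $\eta-V$ has no martingale term. With $S_{u,t}$ built from $\nu_t=\mu^{X_t}$, Duhamel's formula therefore applies path by path:
$$\eta_t-V_t=S_{0,t}\eta_0-\int_0^tS_{u,t}\Div(\beta_uV_u)\d u.$$
Lemma \ref{L1}(2) with $r=s+1$ gives
$$\|\eta_t-V_t\|_{-s-1}\le C\e^{-ct}\|\eta_0\|_{-s}+C\int_0^t\e^{-c(t-u)}\|V_u\|_{-s}\d u.$$
By Young's inequality and \eqref{VV}, we obtain
\begin{equation}\label{ET}
N\,\E\int_0^\infty\|\eta_t\|_{-s-1}^2\d t\le CH(x,y).
\end{equation}

\paragraph{C. Change of measure.} The process $Y$ solves \eqref{PS} with the noises $\tilde W^i+\int u_t^i\d t$, where
$$u_t^i:=2^{-1/2}\big\{b(Y_t^i,\mu^{X_t})-b(Y_t^i,\mu^{Y_t})\big\}.$$
By $(H_1)$, $\sum_i|u_t^i|^2\le CN\|\eta_t\|_{-s-1}^2$. So \eqref{GIR} and \eqref{ET} bound $\|\scr L_{Y_t}-P_t^N(y,\cdot)\|_\var$ by the minimum in the statement. By \eqref{TI}, $\P(X_t\ne Y_t)\le CN\e^{-ct}$. Adding the two bounds finishes the proof.\qed

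\subsection{Proof of Theorem \ref{T2}}

Since $K\ge2$, Theorem \ref{T1} gives
\begin{equation}\label{WN}
\W_N(R_t^x,Q_t^x)\le2/N,\qquad1\le t\le N^K.
\end{equation}

(1) The second inequality follows from \eqref{WN}, since $\W_N$ is a metric bounded by the total variation distance. For the first, \eqref{WN} gives a coupling $(x',y')$ of $P_t^N(x,\cdot)$ and $P_t^N(y,\cdot)$ such that
\begin{equation}\label{CP}
\P\big(\|\mu^{x'}-\mu^{y'}\|_{-s}\ge1/N\big)\le\W_N(Q_t^x,Q_t^y)+5/N.
\end{equation}

Mollify a $1$-Lipschitz test function at scale $h\in(0,1]$. This shows that the $L^1$-Wasserstein distance between $\mu$ and $\nu$ is at most $C(h+h^{1-s}\|\mu-\nu\|_{-s})$. Take $h=N^{-1/s}$. Outside the event in \eqref{CP}, we can then relabel $y'$ so that $H(x',y')\le CN^{-1/s}$. Relabelling does not change the law of the future empirical measure. The Markov property and Proposition \ref{P} at time $C\log N$ now give the first inequality.

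(2) Let $\bar d(t):=\sup_{x,y}\|P_t^N(x,\cdot)-P_t^N(y,\cdot)\|_\var$. If $t_N\le N^K$, then (1) at $t=t_N$ gives $\tau_N\le t_N$. So under the hypothesis of (2) we always have $\tau_N\le N^K$ and $\tau_N\le t_N$.

At $t=\tau_N$, the probability in \eqref{CP} is at most $\frac12$. Outside that event, $H(x',y')\le1+\pi\sqrt d$ without any relabelling. The second term of the minimum in Proposition \ref{P} then yields
$$\bar d(\tau_N+C\log N)\le1-c.$$
Since $\bar d$ is non-increasing and submultiplicative, $\bar d(t)$ is bounded by the right hand side of \eqref{EXP}. This proves \eqref{EXP} and the upper bound on $t_N$.

(3) For $t\le N^K$, use \eqref{WN}. For $t>N^K$, the Markov property and the bound on $\bar d$ give
$$\|R_t^x-R_{N^K}^x\|_\var\le\bar d(N^K)\le C\e^{-cN}\le1/N.$$
Combining this with \eqref{WN} at $t=N^K$ finishes the proof.\qed

\section{Propagation of chaos up to time $o(N)$}

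Let $1\le m\le N$. Consider \eqref{PS} with $N+m$ particles, whose initial positions are i.i.d.\ with a smooth positive density $p_0$. Let $\rho$ solve \eqref{DK2} with parameter $N$, started as in case (b). Define
\begin{equation}\label{CM}
\d\bar X_t^i=b(\bar X_t^i,\rho_t)\d t+\sqrt2\,\d\bar W_t^i,\qquad1\le i\le m.
\end{equation}
Here the $\bar X_0^i$ have law $p_0$, and the $\bar X_0^i$, the Brownian motions $\bar W^i$ and the process $\rho$ are all independent. We take the drift to be zero if $\rho_t\notin\scr P$. Given $\rho$, the processes $\bar X^i$ are i.i.d.

\begin{thm}\label{T3}
Assume either set of hypotheses of Theorem \ref{T1}, with $K=2$. For large $N$ and $1\le T\le N$, the laws of $(X^1,\dots,X^m)$ and $(\bar X^1,\dots,\bar X^m)$ on $[0,T]$ are at total variation distance at most $Cm\sqrt{T/N}$.
\end{thm}

\begin{proof}
Modify the particle system so that every particle feels only the empirical measure $\mu'_t$ of the last $N$ particles. This changes the empirical measure by at most $Cm/N$ in $H^{-d-1}$. So it changes each of the $N+m\le2N$ drifts by at most $Cm/N$. By \eqref{GIR}, the law of the whole system on $[0,T]$ changes by at most $Cm\sqrt{T/N}$ in total variation.

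In the modified system, the last $N$ particles solve \eqref{PS}. Given their paths, the first $m$ particles are independent diffusions with drift $b(\cdot,\mu_t')$ and initial law $p_0$. Couple $\mu'$ and $\rho$ by Theorem \ref{T1}. Outside an event of probability $N^{-2}$, we have $\|b_{\mu'_t}-b_{\rho_t}\|_\infty\le CN^{-2}$ for all $t\le T$. On this good event, \eqref{GIR} shows that the conditional laws of the first $m$ particles and of \eqref{CM} differ by at most $C\sqrt{mT}N^{-2}$. Both additional errors are at most $Cm\sqrt{T/N}$.
\end{proof}

\end{document}
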